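\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theoremint}{Theorem}
\renewcommand{\thetheoremint}{\Alph{theoremint}}
\newtheorem{corint}[theoremint]{Corollary}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{observation}[thm]{Observation}
\newtheorem{construction}[thm]{Construction}
\newtheorem{example}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator*{\colim}{colim}

\title{Linear pencils, cubical complexes and index groups of $C^*$-algebras}
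\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every group is isomorphic to the group $U(A)/U_0(A)$ of connected components of the unitary group of a unital $C^*$-algebra $A$. The algebra can be chosen with $K_1(A)=0$, and separable if the group is countable. We first study universal $C^*$-algebras generated by orthogonal projections and by partial isometries between sums of them, and characterize left invertibility of a linear pencil over such an algebra by the existence of a finite-dimensional Hermitian form. We then use the eigenvalues of these forms to identify homotopy classes of isomorphisms with homotopy classes of paths in explicit cubical complexes, among which are all finite flag complexes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One of the oldest topological invariants of a unital Banach algebra $A$ is its \emph{abstract index group} $\Lambda(A)$, the group of connected components of the invertible elements \cite{Douglas}. If $A$ is commutative, the Arens--Royden theorem \cite{Arens,Royden} identifies $\Lambda(A)$ with the first \v{C}ech cohomology group of the maximal ideal space, so it is abelian and torsion-free. Both properties can fail without commutativity; see \cite{Yuen,Paulsen} and \cite[\S 8.1]{Blackadar}.

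For a $C^*$-algebra, polar decomposition gives $\Lambda(A)\cong U(A)/U_0(A)$, and this is the first term of the sequence $\Lambda(M_n(A))$ whose colimit is the abelian group $K_1(A)$. The map $\Lambda(A)\to K_1(A)$ is an isomorphism if $A$ has stable rank one \cite{Rieffel}, is simple and purely infinite \cite{Cuntz}, or absorbs the Jiang--Su algebra \cite{Jiang}. The classical examples where it is not an isomorphism come from the algebras $C(X,M_n)$. Their index groups $[X,U(n)]$ can be non-abelian, but they are always locally nilpotent, by a theorem of G.~W.~Whitehead \cite{Whitehead}.

This leaves the problem of determining which groups are index groups of $C^*$-algebras. We are not aware of an earlier example whose index group is the symmetric group on three letters, or a non-abelian finite simple group. The purpose of this paper is to solve the problem by showing that there is no restriction at all.

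\subsubsection*{Realizing groups}
Our main result is the following:

\begin{theoremint}\label{thm:main}
For every group $G$ there is a unital $C^*$-algebra $A$ such that
\[ U(A)/U_0(A)\cong G \qquad\text{and}\qquad K_1(A)=0.\]
If $G$ is countable, then $A$ can be chosen separable.
\end{theoremint}

For a finitely presented group the algebra has a short description. Let $\Gamma$ be a finite simplicial graph with vertex set $S$, and let $E$ be the set of subsets of $S$ that are either singletons or pairs of non-adjacent vertices. Let $P_\Gamma$ be the universal unital $C^*$-algebra generated by mutually orthogonal projections $p_e$ ($e\in E$), $p_s$ ($s\in S$) and $p_*$ with sum $1$, together with partial isometries $u_s$ ($s\in S$) such that
\[ u_s^*u_s=\sum_{e\ni s}p_e,\qquad u_su_s^*=p_s+p_*.\]
Here $p_{\{s\}}$ and $p_s$ are different generators.

\begin{theoremint}\label{thm:flag}
Let $K$ be the flag complex of $\Gamma$, choose a vertex $o\in S$, and put $p=p_o+\sum_{e\not\ni o}p_e$. Then
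\[ \Lambda(pP_\Gamma p)\cong\pi_1(K,o).\]
\end{theoremint}

We prove this in \S\ref{sec:flag}, and in \S\ref{sec:all} we deduce Theorem~\ref{thm:main} by passing to an inductive limit. A finite group presentation can be turned algorithmically into a finite flag complex with the same fundamental group, so the Adian--Rabin theorem \cite{Rabin} also gives:

\begin{corint}
No algorithm decides, given $(\Gamma,o)$, whether the unitary group of $pP_\Gamma p$ is connected.
\end{corint}

Our method depends on having all representations of a universal algebra available. It does not address which groups occur for simple or for nuclear $C^*$-algebras.

\subsubsection*{Pencils and cubical complexes}
Theorem~\ref{thm:flag} is a special case of a computation for a larger class of algebras $P$. These are generated by orthogonal projections $p_v$, indexed by a disjoint union $I\sqcup J$, and by partial isometries $u_t$ ($t\in T$), each going from a sum of projections indexed by $I$ to a sum indexed by $J$. Recording the sources and targets gives linear maps $\alpha,\beta\colon\ZZ^T\to\ZZ^{I\sqcup J}$, and for $m\in\ZZ^{I\sqcup J}$ we consider the cubical complex
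\[ X_m=\{y\in\RR^T : m-\alpha\lceil y\rceil+\beta\lfloor y\rfloor\geq0\}.\]

\begin{theoremint}\label{thm:groupoid}
For $m,m'\geq0$, the homotopy classes of isomorphisms of $P$-modules
\[ \bigoplus_v(p_vP)^{m(v)}\longrightarrow\bigoplus_v(p_vP)^{m'(v)}\]
are in bijection with the pairs consisting of a point $n\in\ZZ^T$ with $m'=m-\alpha n+\beta n$ and a homotopy class of paths from $0$ to $n$ in $X_m$. Under this bijection, composition corresponds to concatenation.
\end{theoremint}

An edge path in $X_m$ describes a way of applying the $u_t$ and their adjoints one after another, and so determines an isomorphism. The difficulty is to go back, since an element of $P$ has no normal form. We approximate a given isomorphism by one that arises from a \emph{pencil}, meaning a matrix that is linear in the $u_t$. In \S\ref{sec:sep} we show that a pencil is left invertible exactly when it admits a \emph{separator}, which is a finite-dimensional Hermitian form satisfying two definiteness conditions. The source and the target of the isomorphism each provide a separator. Separators form a convex set, so we can join these two by a segment, and the motion of the eigenvalues along the segment traces out the required path in $X_m$.

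The ingredients have several antecedents. The algebras $P$ are $C^*$-versions of Bergman's universal algebras \cite{Bergman}. Algebras of this kind were studied by Ara and Goodearl \cite{AraGoodearl} in terms of separated graphs, and their K-theory is computed there. Passing to pencils is Higman's linearization trick \cite{Higman}, in a form close to Waldhausen's Mayer--Vietoris presentations \cite{Waldhausen}. The existence of separators is proved by a separation argument of the type used by Helton and McCullough \cite{HeltonMcCullough}; see also Pisier's use of linear expressions in free unitaries \cite{Pisier}. The complexes $X_m$ are commutative relatives of the Squier complexes of \cite{GubaSapir}, and are essentially the state spaces of concurrent systems with shared resources \cite{FRG}. In that setting, Ziemia\'nski \cite{Ziemianski} has used resource constraints to encode arbitrary finite complexes.

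\section{Preliminaries}

We begin with a continuity property of index groups in \S\ref{sec:index} and a lemma on Hermitian forms in \S\ref{sec:herm}. We then define our algebras in \S\ref{sec:nets}. In \S\ref{sec:state} we introduce their cubical complexes and construct the functor that Theorem~\ref{thm:groupoid} asserts to be an isomorphism.

\subsection{Index groups}\label{sec:index}

For a unital $C^*$-algebra $A$ we write $\Lambda(A)$ for the group of path components of its invertible elements. We write $A^+$ for the algebra obtained by adjoining a new unit to a $C^*$-algebra $A$.

\begin{observation}\label{obs:cont}
The functor $\Lambda$ preserves directed colimits of unital $C^*$-algebras along unital homomorphisms. Indeed, suppose that an element $x$ of some stage becomes invertible in the colimit. Approximating its inverse, we find an element $x'$ of a later stage such that $\|xx'-1\|<1$ and $\|x'x-1\|<1$ hold there, so $x$ is already invertible at that stage. Since the images of the stages are dense, the comparison map is surjective. For injectivity, replace a path of invertible elements in the colimit by a polygonal path whose vertices come from one stage. By compactness, the whole path is invertible at a later stage.
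\end{observation}

\begin{observation}\label{obs:unitize}
If $A$ is unital, then $A^+\cong A\oplus\CC$ and so $\Lambda(A^+)\cong\Lambda(A)$. For a possibly non-unital homomorphism $\phi\colon A\to B$ of unital $C^*$-algebras, $\Lambda(\phi^+)$ corresponds to the map $[g]\mapsto[\phi(g)+1-\phi(1)]$.
\end{observation}

\subsection{Hermitian forms}\label{sec:herm}

For a self-adjoint operator $h$ on a finite-dimensional Hilbert space, we write ``$h>0$ on $L$'' if $\langle\xi,h\xi\rangle>0$ for every non-zero $\xi$ in the subspace $L$, and similarly for ``$h<0$ on $L$''.

\begin{observation}\label{obs:open}
Let $E,F,M$ be finite-dimensional Hilbert spaces. Consider triples consisting of a self-adjoint operator $h$ on $E$, a linear map $a\colon E\to F$, and an injective linear map $\iota\colon M\to F$. The condition that $h>0$ on $a^{-1}(\im\iota)$ is open. Indeed, it fails exactly when there is a unit vector $\xi$ with $a\xi\in\im\iota$ and $\langle\xi,h\xi\rangle\leq0$, and this is a closed condition because the unit sphere is compact.
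\end{observation}

\begin{lemma}\label{lem:herm}
Let $E,F$ be finite-dimensional Hilbert spaces, and let $h$ be an invertible self-adjoint operator on $E$ with positive and negative spectral subspaces $E_+$ and $E_-$. Let $\mathcal A$ be the set of linear maps $a\colon E\to F$ such that $h>0$ on $\ker a$, and suppose that $a\in\mathcal A$.
\begin{enumerate}
\item[(i)] The map $a$ is injective on $E_-$, so $r:=\dim F-\dim E_-$ is non-negative.
\item[(ii)] The set of injective linear maps $\iota\colon\CC^r\to F$ such that $h>0$ on $a^{-1}(\im\iota)$ is non-empty and path-connected.
\item[(iii)] The set $\mathcal A$ is path-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear. Let $\mathcal R(a)$ be the set of linear maps $\pi\colon F\to E_-$ such that $\pi a$ is the identity on $E_-$ and $h>0$ on $\ker(\pi a)$. Given the first condition we have $\ker(\pi a)=\{\xi-\pi a\xi:\xi\in E_+\}$, so the second condition says that
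\begin{equation}\label{eq:contr}
 \bigl\||h|^{1/2}\pi a\xi\bigr\|<\bigl\||h|^{1/2}\xi\bigr\|\qquad\text{for } 0\neq\xi\in E_+.
\end{equation}
Hence $\mathcal R(a)$ is convex. It is also non-empty: by Sylvester's law of inertia, $\ker a$ is contained in a subspace $L$ of dimension $\dim E_+$ on which $h>0$. Then $E=L\oplus E_-$, and the projection onto $E_-$ along $L$ vanishes on $\ker a$, so it has the form $\pi a$ with $\pi\in\mathcal R(a)$.

Suppose that $N\subseteq F$ has dimension $r$ and that $h>0$ on $a^{-1}(N)$. Then $N\cap a(E_-)=0$, so $N$ is a complement of $a(E_-)$. It follows that such subspaces $N$ correspond bijectively to the elements $\pi\in\mathcal R(a)$, via $N=\ker\pi$. The set in (ii) is therefore a principal $\GL_r(\CC)$-bundle over a non-empty convex set, which proves (ii).

For (iii), choose $\pi\in\mathcal R(a)$. For $s\in[0,1]$, let $a_s$ agree with $a$ on $E_-$ and with $(1-s)a$ on $E_+$. By \eqref{eq:contr} we have $h>0$ on $\ker(\pi a_s)$, and hence $a_s\in\mathcal A$. The map $a_1$ vanishes on $E_+$ and is injective on $E_-$. All maps with these two properties lie in $\mathcal A$, and they form a path-connected set, since the space of complex-linear injections $E_-\to F$ is path-connected.
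\end{proof}

\subsection{Nets and their algebras}\label{sec:nets}

\begin{defn}
A \emph{net} consists of disjoint finite sets $I$ and $J$, a finite set $T$, and non-empty subsets $\alpha_t\subseteq I$ and $\beta_t\subseteq J$ for $t\in T$. We put $Q=I\sqcup J$. The \emph{algebra} of the net is the universal unital $C^*$-algebra $P$ generated by mutually orthogonal projections $p_v$ ($v\in Q$) with sum $1$ and partial isometries $u_t$ ($t\in T$) such that
\[ u_t^*u_t=\sum_{v\in\alpha_t}p_v,\qquad u_tu_t^*=\sum_{v\in\beta_t}p_v.\]
\end{defn}

We fix a net until the end of \S\ref{sec:proof}.

\begin{observation}\label{obs:reps}
Let $H_v$ be a separable infinite-dimensional Hilbert space for each $v\in Q$, and put $H_Z=\bigoplus_{v\in Z}H_v$ for $Z\subseteq Q$. Any choice of unitaries $U_t\colon H_{\alpha_t}\to H_{\beta_t}$ defines a representation of $P$ on $H_Q$. In particular, every $p_v$ is non-zero.
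\end{observation}

\begin{notation}\
\begin{itemize}
\item We write $\delta_t$ and $\delta_v$ for the standard basis vectors of $\ZZ^T$ and $\ZZ^Q$. Inequalities, floors and ceilings of vectors are taken coordinatewise. We define $\alpha,\beta,\partial\colon\ZZ^T\to\ZZ^Q$ by
\[ \alpha\delta_t=\sum_{v\in\alpha_t}\delta_v,\qquad \beta\delta_t=\sum_{v\in\beta_t}\delta_v,\qquad \partial=\beta-\alpha.\]
\item A \emph{graded space} is a finite-dimensional $Q$-graded Hilbert space $V$, and $\dim V\in\ZZ^Q$ is its dimension vector. It determines a finitely generated projective Hilbert $P$-module
\[ \wh V=\bigoplus_{v\in Q}V_v\otimes p_vP,\]
which is zero only if $V$ is zero. A graded linear map $V\to V'$ induces a module map $\wh V\to\wh{V'}$, for which we use the same symbol.
\item If $W$ is a finite-dimensional $T$-graded Hilbert space, we define graded spaces $\alpha W$ and $\beta W$ by
\[ (\alpha W)_v=\bigoplus_{t:\,v\in\alpha_t}W_t,\qquad (\beta W)_v=\bigoplus_{t:\,v\in\beta_t}W_t.\]
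Then $\wh{\alpha W}=\bigoplus_tW_t\otimes u_t^*u_tP$ and $\wh{\beta W}=\bigoplus_tW_t\otimes u_tu_t^*P$, so we have a unitary
\[ u_W=\bigoplus_t1\otimes u_t\colon\wh{\alpha W}\longrightarrow\wh{\beta W}.\]
A graded operator $d=(d_t)$ on $W$ induces operators $\alpha d$ on $\alpha W$ and $\beta d$ on $\beta W$, and $u_W\circ\alpha d=\beta d\circ u_W$.
\item We write $\CC_t$ for a line in degree $t$, and abbreviate $u_{\CC_t}$ to $u_t$.
\end{itemize}
\end{notation}

\begin{defn}
Two module isomorphisms $\wh V\to\wh{V'}$ are \emph{homotopic} if they are joined by a norm-continuous path of isomorphisms. We let $\cG$ be the groupoid whose objects are the graded spaces and whose morphisms $V\to V'$ are the homotopy classes of isomorphisms $\wh V\to\wh{V'}$. Thus the automorphism group of $V$ in $\cG$ is $\Lambda(\End_P(\wh V))$.
\end{defn}

\begin{defn}
An isomorphism $\wh V\to\wh{V'}$ is \emph{elementary of type $t$} if it is of the form
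\[ \wh V\cong\wh N\oplus\wh{\alpha\CC_t}\xrightarrow{1\oplus u_t}\wh N\oplus\wh{\beta\CC_t}\cong\wh{V'},\]
where $N$ is a graded space and the outer maps are graded isomorphisms.
\end{defn}

\begin{observation}\label{obs:elem}
Such an isomorphism exists if and only if $\dim V\geq\alpha\delta_t$ and $\dim V'=\dim V+\partial\delta_t$. It is then unique up to homotopy, because the group of graded automorphisms of a graded space is connected.
\end{observation}

\subsection{State complexes}\label{sec:state}

\begin{defn}
The \emph{state complex} of $m\in\ZZ^Q$ is
\[ X_m=\{y\in\RR^T:m-\alpha\lceil y\rceil+\beta\lfloor y\rfloor\geq0\}.\]
\end{defn}

\begin{observation}\label{obs:cubes}
The vectors $\lceil y\rceil$ and $\lfloor y\rfloor$ are constant on each open cube of the standard cubulation of $\RR^T$. On passing to a face, the first can only decrease and the second can only increase. Hence $X_m$ is a cubical subcomplex of $\RR^T$. For $n\in\ZZ^T$ and $Z\subseteq T$, it contains the cube $n+[0,1]^Z$ if and only if
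\[ m+\partial n\geq\sum_{t\in Z}\alpha\delta_t.\]
We also have $X_{m+\partial n}=X_m-n$.
\end{observation}

\begin{defn}
We let $\Pi$ be the following groupoid. Its objects are the graded spaces. A morphism $V\to V'$ is a pair $(n,[\ell])$, where $n\in\ZZ^T$ satisfies $\dim V'=\dim V+\partial n$ and $[\ell]$ is a homotopy class of paths from $0$ to $n$ in $X_{\dim V}$. The composite $(n',[\ell'])\circ(n,[\ell])$ is represented by $\ell$ followed by the translate $n+\ell'$. We multiply loops in fundamental groups in the same order.
\end{defn}

\begin{construction}\label{constr:Phi}
We define a functor $\Phi\colon\Pi\to\cG$ that is the identity on objects. Represent a morphism $V\to V'$ by an edge path with vertices $0=n_0,\dots,n_k$. Choose graded spaces $V_i$ of dimension $\dim V+\partial n_i$, together with graded isomorphisms $V\cong V_0$ and $V_k\cong V'$. By Observations~\ref{obs:elem} and~\ref{obs:cubes}, each step gives an isomorphism $\wh{V_{i-1}}\to\wh{V_i}$ that is elementary or the inverse of an elementary one. The homotopy class of the composite does not depend on these choices.

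This class is clearly unchanged by inserting a backtrack. If $X_{\dim V}$ contains the square $n+[0,1]^{\{t,t'\}}$, then the graded space at $n$ has the form $N\oplus\alpha\CC_t\oplus\alpha\CC_{t'}$, and both ways around the square give the class of $1\oplus u_t\oplus u_{t'}$. Homotopy of edge paths in a cubical complex is generated by these two moves, so $\Phi$ is well-defined. Its image is the subgroupoid generated by the graded isomorphisms and the elementary isomorphisms.
\end{construction}

The precise form of Theorem~\ref{thm:groupoid}, which we prove in \S\ref{sec:proof}, is:

\begin{thm}\label{thm:Phi}
The functor $\Phi\colon\Pi\to\cG$ is an isomorphism of groupoids.
\end{thm}

\section{Pencils}

In this section we analyse maps that are linear in the generators $u_t$. We characterize their left invertibility in \S\ref{sec:sep}, and in \S\ref{sec:bases} we describe the ways in which their cokernels can be identified with modules of the form $\wh M$. Two such identifications determine a path in a state complex, which we construct in \S\ref{sec:path}. They also determine an isomorphism, and we show in \S\ref{sec:change} that its class lies in the image of $\Phi$.

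\subsection{Separators}\label{sec:sep}

\begin{defn}
A \emph{pencil} $x=(W,V,a,b)$ consists of a finite-dimensional $T$-graded Hilbert space $W$, a graded space $V$, and graded maps $a\colon\alpha W\to V$ and $b\colon\beta W\to V$. It determines the module map
\[ \wh x=a+bu_W\colon\wh{\alpha W}\longrightarrow\wh V,\]
and we call $x$ \emph{(left) invertible} if $\wh x$ is so. A \emph{separator} of $x$ is a self-adjoint graded operator $d$ on $W$ such that
\[ \alpha d>0\text{ on }\ker a,\qquad \beta d<0\text{ on }\ker b.\]
\end{defn}

The separators of $x$ form an open convex set. None of these notions depends on the inner product of $V$. Since $a$ takes values in the degrees $I$ and $b$ in the degrees $J$, we have
\begin{equation}\label{eq:square}
 \wh x^{\,*}\wh x=a^*a+u_W^*b^*b\,u_W.
\end{equation}

\begin{propn}\label{propn:sep}
A pencil is left invertible if and only if it has a separator.
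\end{propn}

\begin{proof}
Suppose that $d$ is a separator. By compactness of unit spheres, the operators $Ca^*a+\alpha d$ and $Cb^*b-\beta d$ are positive definite for large $C$. If we conjugate the second by $u_W$ and add it to the first, the terms involving $d$ cancel. By \eqref{eq:square}, $C\wh x^{\,*}\wh x$ is then positive and invertible, so $\wh x$ is left invertible.

Now suppose that there is no separator. Consider the real vector space of pairs of self-adjoint graded operators on $\ker a$ and on $\ker b$. The compressions of the pairs $(\alpha d,-\beta d)$ form a linear subspace that misses the open cone of positive definite pairs. By the separation theorem there are positive semidefinite graded operators $\rho$ on $\alpha W$ and $\sigma$ on $\beta W$, supported on $\ker a$ and $\ker b$ respectively and not both zero, such that
\begin{equation}\label{eq:traces}
 \Tr(\rho\cdot\alpha d)=\Tr(\sigma\cdot\beta d)
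\end{equation}
for every self-adjoint graded $d$. Taking $d=1$, we see that both $\rho$ and $\sigma$ are non-zero.

With the notation of Observation~\ref{obs:reps}, choose vectors
\[ \xi\in\bigoplus_v(\ker a)_v\otimes H_v,\qquad \zeta\in\bigoplus_v(\ker b)_v\otimes H_v\]
whose components in degree $v$ have reduced density operators $\rho_v$ and $\sigma_v$. Regrouping the summands, we may write $\xi=(\xi_t)$ and $\zeta=(\zeta_t)$ with $\xi_t\in W_t\otimes H_{\alpha_t}$ and $\zeta_t\in W_t\otimes H_{\beta_t}$. Then \eqref{eq:traces} says that
\[ \langle\xi_t,(d_t\otimes1)\xi_t\rangle=\langle\zeta_t,(d_t\otimes1)\zeta_t\rangle\]
for every $t$ and every self-adjoint operator $d_t$ on $W_t$. Expand $\xi_t=\sum_iw_i\otimes\xi_{t,i}$ and $\zeta_t=\sum_iw_i\otimes\zeta_{t,i}$ in an orthonormal basis of $W_t$. The finite families $(\xi_{t,i})_i$ and $(\zeta_{t,i})_i$ then have the same Gram matrix. As $H_{\alpha_t}$ and $H_{\beta_t}$ are separable and infinite-dimensional, there is a unitary $U_t\colon H_{\alpha_t}\to H_{\beta_t}$ with $U_t\xi_{t,i}=\zeta_{t,i}$ for all $i$.

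In the representation of $P$ defined by these unitaries, $u_W$ takes $\xi$ to $\zeta$. Hence $\wh x$ takes the non-zero vector $\xi$ to $a\xi+b\zeta=0$, and so it is not left invertible.
\end{proof}

\subsection{Bases}\label{sec:bases}

\begin{defn}
Let $x=(W,V,a,b)$ be a pencil. A \emph{basis} of $x$ is a graded map $\iota\colon M\to V$ such that
\[ (\wh x,\iota)\colon\wh{\alpha W}\oplus\wh M\longrightarrow\wh V\]
is an isomorphism. If $\iota\colon M\to V$ is any injective graded map, we write $x/\iota$ for the pencil obtained by composing $a$ and $b$ with the quotient map $V\to V/\im\iota$.
\end{defn}

\begin{observation}
A basis is injective, and an injective graded map $\iota$ is a basis if and only if $x/\iota$ is invertible. An operator $d$ is a separator of $x/\iota$ if and only if
\[ \alpha d>0\text{ on }a^{-1}(\im\iota),\qquad\beta d<0\text{ on }b^{-1}(\im\iota).\]
This condition is open in $(a,b,\iota,d)$ by Observation~\ref{obs:open}, and it implies that $d$ is a separator of $x$.
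\end{observation}

\begin{notation}
We put $\mu(x)=\dim V-\beta(\dim W)\in\ZZ^Q$. For a self-adjoint graded operator $d$ on $W$, we let $\nu(d)\in\ZZ^T$ be the vector whose $t$-th coordinate is the number of negative eigenvalues of $d_t$, counted with multiplicity.
\end{notation}

\begin{propn}\label{propn:bases}
Let $x$ be a pencil.
\begin{enumerate}
\item[(i)] Suppose that $d$ is an invertible separator of $x$. Then $\mu(x)+\partial\nu(d)\geq0$. If $M$ is a graded space of this dimension, then the set of injective graded maps $\iota\colon M\to V$ for which $d$ is a separator of $x/\iota$ is non-empty and path-connected, and it consists of bases.
\item[(ii)] Suppose that $\iota\colon M\to V$ is a basis of $x$. Then $x/\iota$ has a separator. Every separator $d$ of $x/\iota$ is invertible and satisfies $\dim M=\mu(x)+\partial\nu(d)$.
\end{enumerate}
\end{propn}

\begin{proof}
For (i), let $W_+$ and $W_-$ be the positive and negative spectral subspaces of $d$. Then
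\[ \mu(x)+\partial\nu(d)=\dim V-\dim\alpha W_--\dim\beta W_+.\]
We apply Lemma~\ref{lem:herm} to $a_v$ and $(\alpha d)_v$ for $v\in I$, and to $b_v$ and $-(\beta d)_v$ for $v\in J$. This gives all the assertions except the last.

For the last assertion, note that $V/\im\iota$ is isomorphic to $\alpha W_-\oplus\beta W_+$. By Lemma~\ref{lem:herm}(iii), $x/\iota$ is joined by a path of pencils $z$, all having $d$ as a separator, to the pencil given by the projections onto $\alpha W_-$ and $\beta W_+$. The module map of the latter is $1\oplus u_{W_+}$, which is invertible. All the pencils on the path are left invertible by Proposition~\ref{propn:sep}, so the projections $1-\wh z(\wh z^{\,*}\wh z)^{-1}\wh z^{\,*}$ are defined and vary continuously. One of them is zero, hence they all are, and so $x/\iota$ is invertible.

In (ii), a separator exists by Proposition~\ref{propn:sep}. Suppose first that $d$ is an invertible separator of $x/\iota$. By (i), the pencil $x/\iota$ has a basis whose source has dimension
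\[ \mu(x/\iota)+\partial\nu(d)=\mu(x)-\dim M+\partial\nu(d).\]
Since $x/\iota$ is invertible, this source must be zero, which gives the formula for $\dim M$.

If $d$ were a non-invertible separator of $x/\iota$, then $d-\epsilon$ and $d+\epsilon$ would be invertible separators for small $\epsilon>0$. The vector $k=\nu(d-\epsilon)-\nu(d+\epsilon)$ would be non-negative and non-zero, and the formula would give $\partial k=0$. Looking at the coordinates in $I$ we would get $\alpha k=0$, which is impossible because every $\alpha_t$ is non-empty.
\end{proof}

\subsection{The path between two bases}\label{sec:path}

To turn a separator into a point of a state complex, we replace $\nu$ by a continuous count of eigenvalues.

\begin{defn}
A separator $d$ of a pencil is \emph{strong} if $d-1$ and $d+1$ are also separators. Let $\chi\colon\RR\to[0,1]$ be the continuous function that equals $1$ on $(-\infty,-1]$, equals $0$ on $[1,\infty)$, and is affine in between. For a self-adjoint graded operator $d$ on $W$ we put
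\[ y(d)=\bigl(\Tr\chi(d_t)\bigr)_{t\in T}\in\RR^T.\]
\end{defn}

The strong separators form a convex set, and every sufficiently large positive multiple of a separator is strong.

\begin{lemma}\label{lem:y}
If $d$ is a strong separator of $x$, then $y(d)\in X_{\mu(x)}$. If $d$ is moreover a strong separator of $x/\iota$ for a basis $\iota$, then $y(d)=\nu(d)$.
\end{lemma}

\begin{proof}
Let $W'$ and $W''$ be the spectral subspaces of $d$ for $(-\infty,1)$ and $(-1,\infty)$. Then
\[ \lceil y(d)\rceil\leq\dim W',\qquad\lfloor y(d)\rfloor\geq\dim W-\dim W''.\]
Since $\alpha(d-1)>0$ on $\ker a$, the map $a$ is injective on $\alpha W'$. Similarly, $b$ is injective on $\beta W''$. These two spaces live in disjoint sets of degrees, so
\[ \mu(x)-\alpha\lceil y(d)\rceil+\beta\lfloor y(d)\rfloor\geq\dim V-\dim\alpha W'-\dim\beta W''\geq0.\]
In the second situation, $d-\lambda$ is a separator of $x/\iota$ for all $\lambda\in[-1,1]$. By Proposition~\ref{propn:bases}(ii), $d$ then has no eigenvalues in $[-1,1]$.
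\end{proof}

\begin{construction}\label{constr:gamma}
Let $\iota_0\colon M_0\to V$ and $\iota_1\colon M_1\to V$ be bases of $x$. Choose strong separators $d^0$ of $x/\iota_0$ and $d^1$ of $x/\iota_1$. The operators $d^s=(1-s)d^0+sd^1$ for $s\in[0,1]$ are strong separators of $x$. By Lemma~\ref{lem:y} and Proposition~\ref{propn:bases}(ii),
\[ s\longmapsto y(d^s)-y(d^0)\]
is therefore a path in $X_{\mu(x)}-\nu(d^0)=X_{\dim M_0}$. It goes from $0$ to $n=\nu(d^1)-\nu(d^0)$, and $\dim M_1=\dim M_0+\partial n$. It thus defines a morphism
\[ \gamma(x;\iota_0,\iota_1)\colon M_0\longrightarrow M_1\]
in $\Pi$. This does not depend on the choices: the possible $d^0$ and $d^1$ form convex sets, and $y$ is integer-valued, hence constant, on each of them.
\end{construction}

\begin{defn}
We say that a pencil $x'=(W',V',a',b')$ is an \emph{expansion} of $x=(W,V,a,b)$ if there are an orthogonal decomposition $W'=W\oplus W''$ and a decomposition $V'=V\oplus V''$ for which
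\[ a'=\begin{pmatrix}a&a_1\\0&a''\end{pmatrix},\qquad b'=\begin{pmatrix}b&b_1\\0&b''\end{pmatrix},\]
and the quotient pencil $z=(W'',V'',a'',b'')$ is invertible.
\end{defn}

\begin{propn}\label{propn:gamma}\
\begin{enumerate}
\item[(i)] For any three bases of $x$ we have
\[ \gamma(x;\iota_0,\iota_2)=\gamma(x;\iota_1,\iota_2)\circ\gamma(x;\iota_0,\iota_1).\]
In particular, $\gamma(x;\iota,\iota)$ is an identity.
\item[(ii)] The morphism $\gamma(x;\iota_0,\iota_1)$ is unchanged when $(a,b,\iota_0,\iota_1)$ moves along a continuous path on which $\iota_0$ and $\iota_1$ remain bases.
\item[(iii)] If $x'$ is an expansion of $x$, then every basis of $x$ is a basis of $x'$, and $\gamma(x';\iota_0,\iota_1)=\gamma(x;\iota_0,\iota_1)$.
\end{enumerate}
\end{propn}

\begin{proof}
For (i), the three chosen operators span a triangle of strong separators of $x$, and $y$ maps this triangle into $X_{\mu(x)}$. For (ii), Observation~\ref{obs:open} shows that the same $d^0$ and $d^1$ can be used for all nearby data.

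In (iii), the map $(\wh{x'},\iota)$ is block triangular with diagonal blocks $(\wh x,\iota)$ and $\wh z$. So a basis of $x$ is a basis of $x'$, whatever $a_1$ and $b_1$ are. By (ii) we may therefore assume that $a_1$ and $b_1$ are zero. If $d''$ is a strong separator of $z$, we can then compute $\gamma(x';\iota_0,\iota_1)$ using $d^0\oplus d''$ and $d^1\oplus d''$. Since $y(d^s\oplus d'')=y(d^s)+y(d'')$, we obtain the same path as for $x$.
\end{proof}

\subsection{Changes of basis}\label{sec:change}

\begin{defn}
Let $\iota\colon N\to V$ be a basis of $x$, and let $j\colon M\to V$ be any graded map. We write
\[ \tau(x;j,\iota)\colon\wh M\longrightarrow\wh N\]
for the unique module map $f$ such that $\iota f$ and $j$ agree modulo the image of $\wh x$.
\end{defn}

This map is the $\wh N$-component of $(\wh x,\iota)^{-1}j$, so it depends continuously on $(a,b,j,\iota)$. It is an isomorphism if and only if $j$ is also a basis, and its inverse is then $\tau(x;\iota,j)$.

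\begin{propn}\label{propn:change}
If $\iota_0$ and $\iota_1$ are bases of a pencil $x$, then the homotopy class of $\tau(x;\iota_0,\iota_1)$ lies in the image of $\Phi$.
\end{propn}

For the proof, let us call two bases of $x$ \emph{related} if the conclusion holds for them. This is an equivalence relation, since the image of $\Phi$ is a subgroupoid. Let $d$ be an invertible separator of $x$. By Proposition~\ref{propn:bases} there are bases $\iota$ for which $d$ is a separator of $x/\iota$. Any two of them are joined by a path of bases once their sources are identified by a graded isomorphism, so they are all related. We denote their equivalence class by $c_x(d)$.

\begin{lemma}\label{lem:wall}
If $\epsilon>0$ and both $d$ and $d+\epsilon$ are invertible separators of $x$, then $c_x(d)=c_x(d+\epsilon)$.
\end{lemma}

\begin{proof}
Keeping $W$ and $V$ fixed, consider all pencils $x'=(W,V,a',b')$ that have both $d$ and $d+\epsilon$ as separators. This means exactly that $\alpha d>0$ on $\ker a'$ and $\beta(d+\epsilon)<0$ on $\ker b'$, so these pencils form a path-connected set by Lemma~\ref{lem:herm}(iii).

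Whether $c_{x'}(d)$ equals $c_{x'}(d+\epsilon)$ is a locally constant property of $x'$. Indeed, choose bases $\iota_0$ and $\iota_1$ such that $d+\epsilon$ is a separator of $x'/\iota_0$ and $d$ is a separator of $x'/\iota_1$. The same bases work for all nearby pencils, and the homotopy class of $\tau(x';\iota_0,\iota_1)$ is locally constant. It therefore suffices to treat a single $x'$.

Let $W_-$, $W_0$ and $W_+$ be the spectral subspaces of $d$ for $(-\infty,-\epsilon)$, $(-\epsilon,0)$ and $(0,\infty)$. By Lemma~\ref{lem:herm}(i) there is a graded isomorphism
\[ V\cong N\oplus\alpha(W_-\oplus W_0)\oplus\beta(W_0\oplus W_+)\]
for some $N$. Let $a'$ be the projection of $\alpha W$ onto $\alpha(W_-\oplus W_0)$, and let $b'$ be minus the projection of $\beta W$ onto $\beta(W_0\oplus W_+)$. For this pencil we may take $\iota_0$ to be the inclusion of $N\oplus\alpha W_0$ and $\iota_1$ the inclusion of $N\oplus\beta W_0$. Then $\tau(x';\iota_0,\iota_1)=1\oplus u_{W_0}$, which is a composite of elementary isomorphisms.
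\end{proof}

\begin{proof}[Proof of Proposition~\ref{propn:change}]
By Proposition~\ref{propn:bases}(ii), every basis of $x$ lies in $c_x(d)$ for some invertible separator $d$. So we must show that $c_x$ is constant. It is locally constant on the invertible separators by Observation~\ref{obs:open}.

Let $d_*$ be an arbitrary separator. Choose $\epsilon>0$ such that $d_*+\epsilon$ is an invertible separator. Then choose an open ball $B$ of separators around $d_*$ such that $B+\epsilon$ consists of invertible separators. For every invertible $d\in B$, Lemma~\ref{lem:wall} gives
\[ c_x(d)=c_x(d+\epsilon)=c_x(d_*+\epsilon).\]
Since the invertible separators are dense, $c_x$ extends to a locally constant function on the set of all separators. This set is convex, so $c_x$ is constant.
\end{proof}

\section{Isomorphisms and index groups}

We now apply the results on pencils to arbitrary isomorphisms. In \S\ref{sec:real} we show that the maps arising from pencils are dense and closed under composition, which lets us prove Theorem~\ref{thm:Phi} in \S\ref{sec:proof}. We specialize to the nets associated with finite graphs in \S\ref{sec:flag}, and treat arbitrary groups in \S\ref{sec:all}.

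\subsection{Realizations}\label{sec:real}

\begin{defn}
A \emph{realization} of a module map $f\colon\wh M\to\wh N$ is a triple $(x;j,\iota)$ such that $f=\tau(x;j,\iota)$. We call $f$ \emph{realizable} if it has a realization.
\end{defn}

\begin{example}\label{ex:graded}
A graded map $g\colon M\to N$ is realized by taking $W=0$, $V=N$, $j=g$ and $\iota=1$. If $g$ is an isomorphism, the associated morphism of $\Pi$ is the constant path.
\end{example}

\begin{example}\label{ex:edge}
Take $W=\CC_t$ and $V=N\oplus\alpha\CC_t\oplus\beta\CC_t$. Let $a$ be the inclusion and $b$ minus the inclusion. The inclusions $j$ of $N\oplus\alpha\CC_t$ and $\iota$ of $N\oplus\beta\CC_t$ are bases, and $\tau(x;j,\iota)=1\oplus u_t$. The strong separators of $x/j$ are the real numbers $d>1$, and those of $x/\iota$ are the real numbers $d<-1$. Hence $\gamma(x;j,\iota)$ is the edge from $0$ to $\delta_t$.
\end{example}

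\begin{lemma}\label{lem:compose}
Suppose that $(x;j,\iota)$ realizes $f\colon\wh M\to\wh N$ and $(x';j',\iota')$ realizes $g\colon\wh N\to\wh L$. Then $gf$ has a realization $(x'';j,\iota')$. If $f$ and $g$ are isomorphisms, this realization satisfies
\[ \gamma(x'';j,\iota')=\gamma(x';j',\iota')\circ\gamma(x;j,\iota).\]
\end{lemma}

\begin{proof}
Write $x=(W,V,a,b)$ and $x'=(W',V',a',b')$. Let $V''$ be the pushout of $\iota\colon N\to V$ and $j'\colon N\to V'$, and let $x''$ be the pencil with spaces $W\oplus W'$ and $V''$ induced by $x$ and $x'$. We use the same names for maps into $V$ or $V'$ and for their composites into $V''$, where we then have $\iota=j'$.

Since $\iota$ is injective, $V'\to V''$ is injective with cokernel $V/\im\iota$. Thus $x''$ is an expansion of $x'$ with quotient $x/\iota$, and so $\iota'$ is a basis of $x''$. Modulo the image of $\wh{x''}$ we have
\[ j\equiv\iota f=j'f\equiv\iota'gf,\]
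so $(x'';j,\iota')$ realizes $gf$.

If $f$ and $g$ are isomorphisms, then $j$ and $j'$ are bases of $x$ and $x'$. By symmetry, $x''$ is then also an expansion of $x$, with quotient $x'/j'$. The formula now follows from parts (i) and (iii) of Proposition~\ref{propn:gamma}.
\end{proof}

\begin{lemma}\label{lem:dense}
The realizable maps are dense in $\Hom_P(\wh M,\wh N)$.
\end{lemma}

\begin{proof}
Realizable maps are closed under composition by Lemma~\ref{lem:compose}, and they are clearly closed under direct sums. They include all graded maps, in particular scalars, diagonals and codiagonals, so they are closed under linear combinations. By Example~\ref{ex:edge} they also include $u_t$ and its inverse $u_t^*$. Composing these with graded inclusions and projections shows that the maps $p_vP\to p_wP$ given by $p_wu_tp_v$ and $p_wu_t^*p_v$ are realizable. Products of such elements, together with $p_v$ if $v=w$, span a dense subspace of $p_wPp_v$. The result follows, since
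\[ \Hom_P(\wh M,\wh N)=\bigoplus_{v,w}\Hom(M_v,N_w)\otimes p_wPp_v.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:near}
If $(x;j,\iota)$ realizes an automorphism $f$ of $\wh M$ with $\|f-1\|<1$, then $\gamma(x;j,\iota)$ is the identity of $M$.
\end{lemma}

\begin{proof}
Put $j_s=(1-s)\iota+sj$ for $s\in[0,1]$. Then $\tau(x;j_s,\iota)=(1-s)+sf$ is invertible, so each $j_s$ is a basis. By Proposition~\ref{propn:gamma}(ii) we get $\gamma(x;j,\iota)=\gamma(x;\iota,\iota)$, which is the identity.
\end{proof}

\subsection{Homotopy classes of isomorphisms}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:Phi}]
The isomorphisms form an open subset of the Banach space $\Hom_P(\wh M,\wh N)$, so by Lemma~\ref{lem:dense} each homotopy class contains a realizable isomorphism. Proposition~\ref{propn:change} therefore shows that $\Phi$ is full. To see that it is faithful, we construct a functor $\Psi\colon\cG\to\Pi$ such that $\Psi\Phi$ is the identity.

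Suppose that $(x;j,\iota)$ and $(x';j',\iota')$ realize isomorphisms $f,f'\colon\wh M\to\wh N$ with $\|f'^{-1}f-1\|<1$. Then $(x';\iota',j')$ realizes $f'^{-1}$. By Lemmas~\ref{lem:compose} and~\ref{lem:near}, the composite $\gamma(x';\iota',j')\circ\gamma(x;j,\iota)$ is the identity. By Proposition~\ref{propn:gamma}(i) this means that
\[ \gamma(x;j,\iota)=\gamma(x';j',\iota').\]
Taking $f=f'$, we see that $\gamma(x;j,\iota)$ depends only on $f$, so we may denote it by $\Psi(f)$. The general case shows that every isomorphism has a neighbourhood in which all realizable isomorphisms have the same value of $\Psi$. By density, $\Psi$ extends uniquely to a locally constant function on all isomorphisms, and the extension is constant on homotopy classes. It preserves composition of realizable isomorphisms by Lemma~\ref{lem:compose}, and hence of all isomorphisms. We thus obtain a functor $\Psi\colon\cG\to\Pi$.

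By Examples~\ref{ex:graded} and~\ref{ex:edge}, $\Psi\Phi$ fixes the constant paths and the single edges. These generate $\Pi$, so $\Psi\Phi$ is the identity.
\end{proof}

\begin{observation}\label{obs:pi1}
If $\partial\colon\ZZ^T\to\ZZ^Q$ is injective, every automorphism in $\Pi$ is a loop. In this case the theorem gives
\[ \Lambda(\End_P(\wh V))\cong\pi_1(X_{\dim V},0).\]
Moreover, adding the identity of $\wh N$ to an elementary isomorphism gives an elementary isomorphism of the same type. So $g\mapsto g\oplus1$ corresponds to the map induced by the inclusion $X_{\dim V}\subseteq X_{\dim V+\dim N}$.

The free module $P^k$ is $\wh V$ for $\dim V=(k,\dots,k)$, and every compact subset of $\RR^T$ lies in $X_{(k,\dots,k)}$ for large $k$. It follows that $K_1(P)=\colim_k\Lambda(M_k(P))$ vanishes whenever $\partial$ is injective.
\end{observation}

\begin{example}
Take $I=\{v\}$, $J=\{w\}$ and $T=\{0,\dots,k\}$. Then $p_vPp_v$ is the full group $C^*$-algebra of the free group $F_k$ on the unitaries $u_0^*u_t$, $t\geq1$. The complex $X_{\delta_v}$ is a graph on which $\ker\partial$ acts freely, and the quotient consists of two vertices joined by $k+1$ edges. Theorem~\ref{thm:Phi} thus says that the natural map $F_k\to\Lambda(C^*(F_k))$ is an isomorphism.
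\end{example}

\subsection{Flag complexes}\label{sec:flag}

Let $\Gamma$ be a finite simplicial graph with vertex set $S$ and flag complex $K$. As in the introduction, $E$ is the set of singletons and non-adjacent pairs in $S$. The algebra $P_\Gamma$ is the algebra of the net with
\[ I=E,\qquad J=S\sqcup\{*\},\qquad T=S,\qquad\alpha_s=\{e\in E:s\in e\},\qquad\beta_s=\{s,*\}.\]
For $n\in\ZZ^T$, the coordinate of $\partial n$ at $s\in J$ is $n_s$. Hence $\partial$ is injective.

\begin{proof}[Proof of Theorem~\ref{thm:flag}]
Put $m_0=\sum_{e\in E}\delta_e-\delta_*$. A point $y\in\RR^S$ lies in $X_{m_0}$ if and only if
\[ \sum_{s\in e}\lceil y_s\rceil\leq1\quad(e\in E),\qquad\lfloor y_s\rfloor\geq0\quad(s\in S),\qquad\sum_{s\in S}\lfloor y_s\rfloor\geq1.\]
The conditions for the singletons $e$ and for $s\in S$ say that $y\in[0,1]^S$. Given this, the conditions for the non-adjacent pairs say that the support of $y$ is a clique of $\Gamma$, and the last condition says that $\max_sy_s=1$. Consequently $y\mapsto y/\sum_sy_s$ is a homeomorphism from $X_{m_0}$ to $K$. It takes the point $\delta_o\in\ZZ^T$ to the vertex $o$.

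Now $m=m_0+\partial\delta_o$ has coordinate $1$ at $o\in J$ and at each $e\in E$ with $o\notin e$, and coordinate $0$ elsewhere. So if $\dim V=m$, then $\wh V\cong pP_\Gamma$ and $\End(\wh V)\cong pP_\Gamma p$. Since $X_m$ is the translate of $X_{m_0}$ that has $\delta_o$ at the origin, Observation~\ref{obs:pi1} gives
\[ \Lambda(pP_\Gamma p)\cong\pi_1(X_m,0)\cong\pi_1(K,o).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:K1}
If $o$ has a neighbour in $\Gamma$, then $K_1(pP_\Gamma p)=0$.
\end{lemma}

\begin{proof}
We have $K_1(P_\Gamma)=0$ by Observation~\ref{obs:pi1}, so by Morita invariance it is enough to show that $p$ is a full projection. Let $z$ be a neighbour of $o$. No $e\in E$ contains both $z$ and $o$, so $u_z^*u_z\leq p$. The ideal generated by $p$ therefore contains $p_*\leq u_zu_z^*$. It then contains $u_ou_o^*=p_o+p_*$, and hence $p_e$ for every $e\ni o$. Thus it contains all the $p_e$, hence all the $u_s$, and so all the generators.
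\end{proof}

\subsection{Arbitrary groups}\label{sec:all}

To pass to infinite complexes, we need Theorem~\ref{thm:flag} to be natural for inclusions of induced subgraphs. Let $\Gamma$ now be an arbitrary simplicial graph with a vertex $o$. For a finite set $F$ of vertices containing $o$, we write $E_F$, $K_F$ and $P_F$ for the objects associated with the induced subgraph on $F$. We write $q_F\in P_F$ for the projection of Theorem~\ref{thm:flag}, and put $A_F=q_FP_Fq_F$.

\begin{construction}
Suppose that $F\subseteq F'$. For $e'\in E_{F'}$, the set $e'\cap F$ is either empty or in $E_F$. We define a homomorphism $\phi\colon P_F\to P_{F'}$, in general non-unital, by
\[ p_e\longmapsto\sum_{\substack{e'\in E_{F'}\\ e'\cap F=e}}p_{e'},\qquad p_s\longmapsto p_s,\qquad p_*\longmapsto p_*,\qquad u_s\longmapsto u_s.\]
This respects the relations, because for $s\in F$ we have $s\in e'$ if and only if $s\in e'\cap F$. These homomorphisms are compatible with composition of inclusions. Moreover,
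\begin{equation}\label{eq:defect}
 q_{F'}=\phi(q_F)+\sum_{e'\cap F=\emptyset}p_{e'},
\end{equation}
so $\phi$ restricts to a homomorphism $A_F\to A_{F'}$.
\end{construction}

\begin{lemma}\label{lem:natural}
Under the isomorphisms of Theorem~\ref{thm:flag}, the map $\Lambda(A_F^+)\to\Lambda(A_{F'}^+)$ corresponds to the map $\pi_1(K_F,o)\to\pi_1(K_{F'},o)$ induced by the inclusion.
\end{lemma}

\begin{proof}
Extension of scalars along $\phi$ takes $\wh V$ to $\wh{V'}$, where $V'_{e'}=V_{e'\cap F}$ if $e'$ meets $F$, where $V'_s=V_s$ for $s\in F$ and $V'_*=V_*$, and where the remaining components are zero. It takes graded maps to graded maps. For $s\in F$ it takes $\alpha\CC_s$, $\beta\CC_s$ and $u_s$ to the objects with the same names for $F'$. It therefore takes an elementary isomorphism of type $s$ to an elementary isomorphism of type $s$.

By Observation~\ref{obs:unitize} and \eqref{eq:defect}, the map on index groups is given by extending scalars and then adding the identity of $\bigoplus_{e'\cap F=\emptyset}p_{e'}P_{F'}$. This second step also preserves elementary isomorphisms and their types. Hence the image under $\Phi$ of an edge loop in $\RR^F$ is sent to the image under $\Phi$ of the same loop in $\RR^{F'}$. Under the homeomorphisms from the proof of Theorem~\ref{thm:flag}, the inclusion $\RR^F\subseteq\RR^{F'}$ corresponds to $K_F\subseteq K_{F'}$.
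\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group $G$ is the fundamental group of a connected simplicial complex with at least one edge, which can be taken countable if $G$ is. Its barycentric subdivision $K$ is the flag complex of a graph $\Gamma$. Choose a vertex $o$, let $F$ range over the finite sets of vertices that contain $o$ and one of its neighbours, and put
\[ A=\colim_FA_F^+.\]
This is a unital $C^*$-algebra, and it is separable if $K$ is countable. By Observation~\ref{obs:cont}, Theorem~\ref{thm:flag} and Lemma~\ref{lem:natural}, we have
\[ U(A)/U_0(A)\cong\colim_F\Lambda(A_F^+)\cong\colim_F\pi_1(K_F,o)\cong\pi_1(K,o)\cong G.\]
Finally, $K_1(A)=0$ by Lemma~\ref{lem:K1} and the continuity of $K_1$.
\end{proof}

\end{document}
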